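\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Duality twists beyond the section condition:\\ Non-geometric maximal supergravities from extended tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the generalised Scherk--Schwarz equations for maximal gauged supergravities that cannot be reached while the section condition holds. The twists are commuting duality transformations whose parameters are linear in the extended coordinates. They produce the $SO^*(6)$ gauging in five dimensions, all real forms of the $\omega$-deformed $SO(8)$ gaugings in four, and every three-dimensional gauging of rank eight, including $E_{8(8)}$. For diagonalisable twists of this kind in $D\geq4$ we find the exact weakening of the section condition that closure requires. Its section-violating solutions form three families. The twist for the $\omega$-deformed $SO(8)$ theory can be single valued on a U--duality torus if and only if $\cos4\omega$ is rational.
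\end{abstract}

\tableofcontents

\section{Introduction}

Berman, Musaev and Thompson \cite{BMT} applied the Scherk--Schwarz ansatz \cite{SS} to the extended geometry of M--theory, following similar work in double field theory \cite{DFT}. They recovered the embedding tensors of maximal supergravity in seven, six and five dimensions, and the scalar potential in seven. Their derivation does not use the section condition. It needs only that the gaugings be constant and obey the quadratic constraint. They left open the problem of solving these constraints with twists that violate the section condition, and so of giving an origin to supergravities that have none in ten or eleven dimensions.

Twists that obey the section condition are now well understood. They include the sphere reductions \cite{LSW1,HS}, and there are algebraic criteria for their existence together with general constructions \cite{Inv,BHVW,HaSa,IR}. The same methods give no-go theorems. These exclude the generic $\omega$-deformed $SO(8)$ gaugings of \cite{DIT} and their non-compact forms \cite{LSW2,Inv}, and the known semisimple gaugings in three dimensions \cite{IR}.

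Much less is known once the section condition is dropped, and no general construction of twist matrices is available \cite{HSrev}. Two papers are closest to the present one. Dibitetto, Fern\'andez-Melgarejo, Marqu\'es and Roest \cite{DFMR} obtained the non-geometric half-maximal gaugings in seven and eight dimensions from rotations on a doubled torus. Lee, Strickland-Constable and Waldram \cite{LSW2} obtained the compact $\omega$-deformed $SO(8)$ gaugings by adding coordinates to $S^7$. With a naive charge quantisation, they found that only the undeformed frame is globally defined. We know of no earlier section-violating twist for any of the other non-geometric theories treated below.

In this paper we take the duality twists of \cite{SS,DH,DFMR} to the exceptional groups and let them depend on coordinates that do not lie in a common section. We obtain three results.

The first is existence. Block diagonal twists give every gauging in the $\mathbf{21}$ of $SL(6)$ in five dimensions and in the $\mathbf{36}\oplus\mathbf{36}'$ of $SL(8)$ in four. A descent argument then gives all real forms of the semisimple ones, among them $SO^*(6)$ and $SO^*(8)$. In three dimensions a twist on eight coordinates gives every gauging of rank eight. This includes all the semisimple gaugings of \cite{NS,FNS} except $F_4\times G_2$.

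The second is a classification. For commuting semisimple twists in $D\geq4$ we derive a necessary and sufficient condition for closure and find all its section-violating solutions.

The third is global. The $\omega$-deformed $SO(8)$ theory is compatible with a quantised extended torus for a dense set of angles, which we determine exactly.

Section 2 fixes the framework and section 3 constructs the twists. Section 4 treats closure, and section 5 treats compactness and the quantisation of $\omega$. Section 6 extends the construction to $E_{8(8)}$.

\medskip\noindent{\bf A note on notation:} We write $G=E_{d(d)}$, with Lie algebra $\g$, and $D=11-d$. The extended coordinates $Y$ lie in a representation $E$. The letters $u,v$ denote constant elements of $E$, and $p$ denotes a constant covector. The invariant form $(\,,)$ on $\g$ gives the roots length squared two, and $t_\alpha,t^\alpha$ are dual bases. Weight decompositions always refer to the complexification.

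\section{Extended geometry and twist matrices}

For $d=4,5,6,7$ the representation $E$ is the $\mathbf{10},\mathbf{16},\mathbf{27},\mathbf{56}$ respectively. The generalised Lie derivative is \cite{CSW,BCKT}
\begin{equation}
\mathcal L_UU'=U^M\partial_MU'-(dY^M\times\partial_MU)\,U',
\qquad
p\times u=p(t_\alpha u)\,t^\alpha-\frac{p(u)}{9-d}\,\mathbf 1 .
\end{equation}
A twist matrix is a $G\times\R^+$ valued function $W(Y)$ such that
\begin{equation}\label{SSeq}
\mathcal L_{Wu}(Wv)=W\,X_uv
\end{equation}
for a constant linear map $X:E\to\g\oplus\R$, called the gauging. Define $\Omega_u=W^{-1}\partial_{Wu}W$. Expanding \eqref{SSeq} gives $X=T(\Omega)$, where $T$ is the equivariant linear map
\begin{equation}\label{T}
T(p\otimes h)_u=p(u)\,h-p\times(hu).
\end{equation}
The image of $T$ obeys the linear constraint on the embedding tensor \cite{BMT,CSW}. Closure of the gauge algebra is the quadratic constraint
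\begin{equation}\label{QC}
[X_u,X_v]=X_{X_uv}.
\end{equation}
It says that $X$ is invariant under the gauge algebra $\fk=X(E)$. Without the section condition it must be imposed separately.

We consider only $G$ valued twists with no trombone gauging. For these the potential of the extended theory, completed by a term that vanishes on the section, reduces to the gauged supergravity potential up to a total derivative. This is shown in \cite{BMT} for $d=4$, in \cite{Mus} for $d=5,6$ and in \cite{AGMR} for $d=7$. What remains is to solve \eqref{SSeq} and \eqref{QC}.

\section{Toroidal Scherk--Schwarz twists}

\subsection{Twisted derivatives and gaugings}

Choose generators $h_i\in\g$ and covectors $p_i$ such that
\begin{equation}\label{comm}
[h_i,h_j]=0,\qquad h_i\,p_j=0\qquad\text{for all }i,j,
\end{equation}
and set
\begin{equation}\label{W}
W(Y)=\exp\Big(\sum_ip_i(Y)\,h_i\Big).
\end{equation}
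Since $W$ fixes each $p_i$, we have $\Omega_u=\sum_ip_i(Wu)h_i=\sum_ip_i(u)h_i$. So $\Omega=\sum_ip_i\otimes h_i$ is constant, and \eqref{W} is a twist matrix with gauging
\begin{equation}\label{X}
X=\sum_iT(p_i\otimes h_i).
\end{equation}
There is no trombone term, because $p_i(h_iu)=0$. For any constant $W_0\in G\times\R^+$, the twist $W_0W(W_0^{-1}Y)$ has the same gauging. Nothing here requires the $p_i$ to solve the section condition.

We call the twist \emph{toroidal} if the $h_i$ are semisimple. We may then take both the $h_i$ and the $p_i$ to be linearly independent, with spans $\ft$ and $P$. The section condition holds exactly when $P$ lies in a section. Decompose $E=\bigoplus E_w$ and $\g=\bigoplus\g_w$ into weight spaces of $\ft$, and attach to each $w\in\ft^*$ the momentum
\begin{equation}
p_w=\sum_iw(h_i)\,p_i .
\end{equation}
The map $w\mapsto p_w$ is an isomorphism from $\ft^*$ to $P$. The gauging becomes
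\begin{equation}\label{Xw}
X_u=\Omega_u\in\ft\quad(u\in E_0),\qquad
X_u=-p_w\times u\in\g_w\quad(u\in E_w,\ w\neq0).
\end{equation}

\subsection{Real forms}\label{real}

A toroidal twist can be recovered from its gauging, and this lets us pass between real forms.

\medskip\noindent\emph{Let $X$ be a real gauging that obeys \eqref{QC}, and suppose that its complexification comes from a complex toroidal twist. Then every Cartan subalgebra of $\fk$ defines a real toroidal twist with gauging $X$. Every toroidal twist with gauging $X$ arises in this way.}

\medskip
To prove this, let $\pi_\ft$ be the projection onto $E_0$ along the other weight spaces. By \eqref{Xw} we have $\Omega=X\circ\pi_\ft$, and the zero weight space of $\ft$ in $\fk_\C$ is $\ft$ itself. Hence $\ft$ is a Cartan subalgebra of $\fk_\C$. The same argument applied to a real twist proves the last claim.

All Cartan subalgebras of $\fk_\C$ are conjugate under the complex gauge group, and this group preserves $X$. So for every Cartan subalgebra $\ft'$ the tensor $\Omega'=X\circ\pi_{\ft'}$ defines a toroidal twist with $T(\Omega')=X$. If $\ft'$ is the complexification of a Cartan subalgebra of $\fk$, then $\Omega'$ is real.

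\subsection{The embedding tensor and the orthogonal gaugings}\label{orth}

Let $V=\R^m$, with $m=5,6,8$ for $d=4,6,7$. Under $SL(V)$ we have
\begin{equation}
\begin{array}{lll}
d=4:& E=\Lambda^2V, & \g=\fsl(V),\\
d=6:& E=\Lambda^2V\oplus(V^*\otimes\R^2), & \g=\fsl(V)\oplus\fsl(2)\oplus(\Lambda^3V\otimes\R^2),\\
d=7:& E=\Lambda^2V\oplus\Lambda^2V^*, & \g=\fsl(V)\oplus\Lambda^4V .
\end{array}
\end{equation}
A symmetric form $\theta$ on $V$ defines the standard $SO$ or $CSO$ gauging
\begin{equation}\label{Xtheta}
X^\theta_{a\wedge b}\,v=\theta(b,v)\,a-\theta(a,v)\,b\qquad(a,b,v\in V),
\end{equation}
with $X^\theta=0$ on the second summand of $E$.

Take $\theta=\mathrm{diag}(\theta_1,\dots,\theta_m)$ in a basis $e_a$, with $\theta_5=0$ if $m=5$. Split $V$ into two-dimensional blocks. Let $y^i$ be the coordinate along $e_{2i-1}\wedge e_{2i}$, and set
\begin{equation}\label{blocks}
p_i=dy^i,\qquad
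h_i=\begin{pmatrix}0&\theta_{2i}\\-\theta_{2i-1}&0\end{pmatrix}\ \text{on the $i$-th block},
\end{equation}
with $h_i=0$ on the other blocks. These obey \eqref{comm}. We claim that the gauging \eqref{X} is $X^\theta$.

Both sides are linear in $\theta$, so it is enough to treat $\theta=\mathrm{diag}(\theta_1,\theta_2,0,\dots,0)$, with $p=e^1\wedge e^2$ and $h=h_1$. There are four kinds of basis vector $u$.
\begin{itemize}
\item For $u=e_1\wedge e_2$ we have $hu=0$, so $X_u=h$.
\item For $u=e_a\wedge e_c$ with $a\leq2<c$, the element $p\times(hu)$ is the map $v\mapsto p(he_a\wedge v)\,e_c$. Since $p(he_a\wedge v)=\theta(e_a,v)$, we get $X_uv=-\theta(e_a,v)\,e_c$.
\item For $u=e_c\wedge e_{c'}$ with $c,c'>2$, both terms of \eqref{T} vanish.
\item For $u$ in the second summand, $p(u)=0$. By equivariance $p\times(hu)$ is proportional to $p\wedge hu$. This vanishes because each term of $hu$ contains $e^1$ or $e^2$.
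\end{itemize}
All four agree with \eqref{Xtheta}, which proves the claim.

For $d=7$ the roles of $V$ and $V^*$ can be exchanged. A symmetric form $\xi$ on $V^*$ then defines a magnetic gauging $\tilde X^\xi$. The sum $X^\theta+\tilde X^\xi$ obeys \eqref{QC} exactly when $\theta\xi$ is a multiple of the identity \cite{DI}. In that case $\theta$ and $\xi$ can be diagonalised together, and $\theta_a\xi_a$ is independent of $a$.

Let $\tilde y^i$ be the coordinate along $e^{2i-1}\wedge e^{2i}$. The dual of the calculation above gives $\tilde X^\xi$ from the covectors $d\tilde y^i$ and the generators with blocks $\left(\begin{smallmatrix}0&\xi_{2i-1}\\-\xi_{2i}&0\end{smallmatrix}\right)$. The condition $\theta_{2i-1}\xi_{2i-1}=\theta_{2i}\xi_{2i}$ makes the electric and magnetic generators of each block linearly dependent, so \eqref{comm} still holds. Hence \emph{every gauging in the $\mathbf{36}\oplus\mathbf{36}'$ comes from the $SL(8)$ valued twist}
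\begin{equation}\label{W8}
W=\bigoplus_{i=1}^4\exp\begin{pmatrix}0&\theta_{2i}\,y^i+\xi_{2i-1}\,\tilde y^i\\-\theta_{2i-1}\,y^i-\xi_{2i}\,\tilde y^i&0\end{pmatrix}.
\end{equation}
For the $\omega$-deformed $SO(8)$ gauging, $\theta=g\cos\omega\,\mathbf 1$ and $\xi=g\sin\omega\,\mathbf 1$. The twist then consists of four commuting rotations, through the angles
\begin{equation}\label{angles}
g\,(\cos\omega\;y^i+\sin\omega\;\tilde y^i),\qquad i=1,\dots,4 .
\end{equation}

These calculations also hold over $\C$. The only singlet of $\so(6)\subset\fsl(6)$ in the $\mathbf{351}$ is $\theta=\mathbf 1$. The only singlets of $\so(8)\subset\fsl(8)$ in the $\mathbf{912}$ are $\theta=\mathbf 1$ and $\xi=\mathbf 1$ \cite{DIT}. Section \ref{real} therefore gives the following.

\medskip\noindent\emph{Every five-dimensional gauging of a real form of $\so(6,\C)\subset\fsl(6,\C)$ comes from a toroidal twist on three coordinates. Every four-dimensional gauging of a real form of $\so(8,\C)\subset\fsl(8,\C)$ comes from a toroidal twist on four coordinates.}

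\medskip\noindent
This includes the $SO^*(6)$ theory of \cite{GRW}, whose gauge algebra is $\mathfrak{su}(3,1)$. It also includes all the deformed $SO(k,8-k)$ and $SO^*(8)$ theories of \cite{DI,DIM}.

\subsection{Relation to geometric reductions}

For generic $\omega$ the $SO(k,8-k)$ theories have no twist obeying the section condition \cite{LSW2,Inv}. The same is true of $SO^*(6)$, as we now check using the criterion of \cite{Inv}.

Suppose that the derivatives of $W$ lay in a maximal section $S$, which has dimension five or six. The vector parts $K_u$ of $Wu$ would obey $[K_u,K_v]=K_{X_uv}$. So $K$ would vanish on the span of the vectors $X_uu$, which is the twelve-dimensional summand of $E$. Thus $W^{-1}S$ would lie in the real form of $\Lambda^2\C^6$ defined by the quaternionic structure of $SU^*(6)$. Elements of a section are decomposable two-forms, and a real decomposable two-form defines a quaternionic line. Two distinct quaternionic lines meet only at the origin, so the sum of their two-forms is not decomposable. Hence $\dim S\leq1$, a contradiction.

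Toroidal and geometric twists can also be composed. Let $W_2$ have gauging $F$, and let $W_1$ depend only on coordinates that $W_2$ leaves invariant. For $W=W_2W_1$ the product rule gives $\Omega=\Omega^{(1)}+W_1^{-1}\cdot\Omega^{(2)}$, so
\begin{equation}
X=T(\Omega^{(1)})+W_1^{-1}\cdot F .
\end{equation}
This is the deformed Scherk--Schwarz equation solved in \cite{Inv}, which describes reductions of a theory that already has the gauging $F$. Every geometric reduction of one of the theories above therefore has a twist matrix too.

\section{Closure and quadratic constraints}

We now determine which toroidal twists obey \eqref{QC}. We work with $E_{7(7)}$ and complexify throughout. The smaller groups are treated in section \ref{summary}.

\subsection{The replacement for the section condition}

Identify $E^*$ with $E$ using the symplectic form $\la\,,\ra$. Define the symmetric product $u\circ v\in\g$ by $(u\circ v,x)=\la u,xv\ra$. The section condition requires
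\begin{equation}\label{sec}
\la p,p'\ra=0,\qquad p\circ p'=0\qquad(p,p'\in P).
\end{equation}
We will show that \emph{a toroidal twist obeys the quadratic constraint if and only if}
\begin{equation}\label{crit}
\la p,p'\ra=0\quad(p,p'\in P),\qquad
[\,p_w\circ p_w\,,\,\g_w\,]=0\quad\text{for every weight }w .
\end{equation}

For a gauging in the $\mathbf{912}$, the constraint \eqref{QC} is equivalent to the locality constraint \cite{dWST}. This reads $XX^T=0$, where $\la X^Tx,u\ra=(x,X_u)$. We evaluate it on each $\g_w$ using \eqref{Xw}, in which $p_w\times u=p_w\circ u$.

For $x\in\g_0$ we have $X^Tx=\sum_i(x,h_i)\,p_i$, and hence
\begin{equation}
XX^Tx=\sum_{i,j}(x,h_i)\la p_j,p_i\ra\,h_j .
\end{equation}
The form $(\,,)$ is nondegenerate on $\g_0$ and the $h_i$ are independent. So this vanishes for all $x$ exactly when $P$ is isotropic.

For $x\in\g_w$ with $w\neq0$ and $u\in E_{-w}$ we have $(x,X_u)=(x,p_w\circ u)=-\la xp_w,u\ra$. Thus $X^Tx=-xp_w$, and
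\begin{equation}
XX^Tx=p_w\circ(xp_w)=\tfrac12\,[x,\,p_w\circ p_w].
\end{equation}
This proves \eqref{crit}.

\subsection{Reduction to $SL(2)\times SO(12)$}

Suppose that \eqref{crit} holds and \eqref{sec} fails, so that $p\circ p\neq0$ for some $p\in P$. Every such product lies in the reductive algebra $\fl=\g_0$.

We first show that some $p\circ p$ is not central in $\fl$. Otherwise there is a $p\in P$ for which $z=p\circ p$ is nonzero, central in $\fl$, and therefore semisimple. The orbits in the $\mathbf{56}$ are classified in \cite{Haris}. If the quartic invariant $I_4(p)$ vanishes, then $p$ lies in the null cone and $p\circ p$ is nilpotent. So $I_4(p)\neq0$. Then $p=e_++e_-$ is a sum of the two singlets in a grading
\[
E=\mathbf 1\oplus\mathbf{27}\oplus\overline{\mathbf{27}}\oplus\mathbf 1,\qquad
\g=\overline{\mathbf{27}}\oplus(\mathfrak e_6\oplus\C z)\oplus\mathbf{27},
\]
and the stabiliser of $p$ is $\mathfrak e_6$.

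Since $z$ is central in $\fl$, we have $\fl\subset\mathfrak e_6\oplus\C z$. For $p'\in P$ and $x\in\mathbf{27}\oplus\overline{\mathbf{27}}\subset\g$ it follows that $\la p',xp\ra=(p'\circ p,x)=0$. The vectors $xp$ fill out $\mathbf{27}\oplus\overline{\mathbf{27}}\subset E$, so $p'$ lies in the span of $e_\pm$. Isotropy then gives $P=\C p$, and so $\ft=\C h$ with $0\neq h\in\mathfrak e_6$. Now \eqref{crit} says that $w(h)^2[z,x]=0$ for every weight vector $x\in\mathbf{27}\subset\g$. This forces $h=0$, a contradiction.

The centre of $\fl$ is the intersection of its Cartan subalgebras. We can therefore choose a Cartan subalgebra $\h\supset\ft$ and a root $\beta$ of $\fl$ such that some $p\circ p$ has a component along the root vector $e_\beta$. For $\lambda\in\h^*$, let $Q(\lambda)$ be that component of $p_\lambda\circ p_\lambda$. Then $Q$ is a nonzero element of $S^2\ft$.

The root $\beta$ defines the decompositions
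\begin{equation}\label{dec}
\g=\fsl(2)\oplus\so(12)\oplus(\mathbf 2,\mathbf{32}),\qquad
E=(\mathbf 2,\mathbf{12})\oplus(\mathbf 1,\mathbf{32}').
\end{equation}
As $\beta$ vanishes on $\ft$, we have $\ft\subset\so(12)$. Let $\pm\lambda_1,\dots,\pm\lambda_6$ be the weights of the $\mathbf{12}$, and let $H_a$ be the dual Cartan generators.

The roots $\alpha$ with $(\alpha,\beta)=-1$ are $\alpha=\frac12(-\beta+\sum_a\sigma_a\lambda_a)$, where the six signs $\sigma_a$ have a fixed product. For these roots $[e_\beta,e_\alpha]\neq0$. The $e_{\alpha+\beta}$ component of $[p_\alpha\circ p_\alpha,e_\alpha]=0$ therefore gives $Q(\alpha)=0$. The functions $1$ and $\sigma_a\sigma_b$, $a<b$, are linearly independent on these $32$ sign patterns. Hence $Q=\sum_ac_aH_a^2$.

Some $c_a$ is nonzero. Since $Q\in S^2\ft$, the corresponding $H_a$ belongs to $\ft$. It has no zero eigenvalue on the $\mathbf{32}'$, and it annihilates $P$. We conclude that
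\begin{equation}\label{inside}
\ft\subset\so(12),\qquad P\subset\C^2\otimes\C^{12},
\end{equation}
and that the $\fsl(2)$ part of $p\circ p$ does not vanish identically on $P$.

\subsection{Solving the constraint}\label{solve}

Assume \eqref{inside}. Let $\lambda_1,\dots,\lambda_r$ be the weights that are nonzero on $\ft$, and let $N\subset\C^{12}$ be the zero weight space, of dimension $12-2r$. In the rest of this section $p_a$ stands for the momentum $p_{\lambda_a}$. Then
\begin{equation}
\Omega=\sum_{a=1}^rp_a\otimes H_a,\qquad 0\neq p_a\in\C^2\otimes N .
\end{equation}
We write $\la s,s'\ra$ for the invariant form on $\C^2$ and $(n,n')$ for the metric on $N$. The product takes values in $\fsl(2)\oplus\so(N)$:
\begin{equation}\label{prod}
(s\otimes n)\circ(s'\otimes n')=\kappa_1\,(n,n')\,ss'+\kappa_2\,\la s,s'\ra\,n\wedge n' .
\end{equation}
Here $ss'\in S^2\C^2=\fsl(2)$, and $\kappa_1,\kappa_2$ are nonzero constants.

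We impose \eqref{crit} on each part of $\g$. The subalgebra $\fsl(2)\oplus\so(N)$ has weight zero, and $\so(N^\perp)$ commutes with \eqref{prod}. Neither gives a condition.

Next, $\so(12)$ contains a copy of $N$ with weight $\lambda_a$ for each $a\leq r$. So the $\so(N)$ part of $p_a\circ p_a$ vanishes. This part is the wedge product of the two components of the doublet $p_a$, and so
\begin{equation}
p_a=s_a\otimes n_a .
\end{equation}

Finally, for each choice of signs $\sigma_1,\dots,\sigma_r$, the $(\mathbf 2,\mathbf{32})$ contains a subspace of weight $\frac12\sum_a\sigma_a\lambda_a$. It is the product of $\C^2$ with a half-spinor of $\so(N)$ of chirality $\prod_a\sigma_a$. An element of $\fsl(2)\oplus\so(N)$ annihilates this subspace only if its two parts do so separately. The $\fsl(2)$ part gives $\sum_{a,b}\sigma_a\sigma_b\,(n_a,n_b)\,s_as_b=0$ for all signs. Writing $\ell_a=(n_a,n_a)$, this is
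\begin{equation}\label{orthog}
(n_a,n_b)=0\quad(a\neq b),\qquad\sum_a\ell_a\,s_a^2=0 .
\end{equation}
These relations also make $P$ isotropic.

Put $B_{ab}=\la s_a,s_b\ra\,n_a\wedge n_b$. The $\so(N)$ part says that $\sum_{a<b}\sigma_a\sigma_bB_{ab}$ annihilates the half-spinor. Half-spinor representations are faithful unless $\dim N=4$. In that case a two-form annihilates a half-spinor when it has the opposite duality. With a suitable orientation of $N$ we obtain
\begin{equation}\label{dual}
B_{ab}=0\quad(r\neq4),\qquad\qquad
B_{ab}=-*B_{ce}\quad(r=4,\ \{a,b,c,e\}=\{1,2,3,4\}).
\end{equation}
Equations \eqref{orthog} and \eqref{dual} are equivalent to \eqref{crit}.

For a section-violating twist some $\ell_a$ is nonzero, say $\ell_1$. By \eqref{orthog} at least two are nonzero. There are three possibilities.

\medskip\noindent{\bf Family I.} All the $s_a$ are parallel. This is forced when $r\neq4$, because $n_1\wedge n_b\neq0$ for $b\neq1$. Absorbing constants into the $n_a$, we have
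\begin{equation}\label{I}
\Omega=\sum_a(s\otimes n_a)\otimes H_a,\qquad(n_a,n_b)=0\quad(a\neq b),\qquad\sum_a\ell_a=0 .
\end{equation}

\medskip
In the remaining cases $r=4$ and the $s_a$ are not all parallel. It is impossible for exactly three $\ell_a$ to be nonzero, since $n_4$ would be a nonzero null vector in a nondegenerate line.

\medskip\noindent{\bf Family II.} Exactly two $\ell_a$ are nonzero. Take $n_1,n_2$ orthonormal. By \eqref{orthog} we may set $s_1=s$ and $s_2=is$. The vectors $n_3,n_4$ are null and orthogonal in the complementary plane, so we may set $n_3=n_4=n$.

Since $*(n_2\wedge n)=\pm i\,n_1\wedge n$, equation \eqref{dual} reduces to $\la s,s_4\ra=\pm\la s,s_3\ra$. Both sides are nonzero. Reversing the sign of $\lambda_4$ if necessary, and rescaling $n$, we get
\begin{equation}\label{II}
\Omega=(s\otimes n_1)\otimes H_1+i(s\otimes n_2)\otimes H_2+(s'\otimes n)\otimes(H_3+H_4)+c\,(s\otimes n)\otimes(H_3-H_4),
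\end{equation}
with $\la s,s'\ra=1$. Any two frames $(H_a,n_1,n_2,n)$ are related by $O(12)$, and the sign in \eqref{dual} fixes the orientation. So the twist is determined up to conjugation by $c\in\C$.

\medskip\noindent{\bf Family III.} All four $\ell_a$ are nonzero. Take the $n_a$ to be an oriented orthonormal basis and put $m_{ab}=\la s_a,s_b\ra$. Then \eqref{dual} says that $m$ is anti-self-dual. Being decomposable, it obeys $m_{12}^2+m_{13}^2+m_{14}^2=0$.

The nonzero two-form $m$ fixes the $s_a$ up to $SL(2)$. So the triple $(m_{12},m_{13},m_{14})$ determines the twist up to conjugation. Reversing the signs of two pairs $(s_a,n_a)$ leaves the twist unchanged and reverses the signs of two entries of the triple.

\subsection{Identifying the solutions}\label{ident}

We now show that families II and III are the twists \eqref{W8}. Split $V$ into its first four and last four directions. This defines a real form $SL(2,\R)\times SO(6,6)$ of \eqref{dec}, for which the twists \eqref{W8} obey \eqref{inside}.

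Let $\hat h_i$ be the unit rotation of the $i$-th block and $\hat p_i$ its covector. Then
\begin{equation}\label{dict}
\hat h_{1,2}=i(H_1\pm H_2),\quad\hat h_{3,4}=i(H_3\pm H_4),\qquad
p_{1,2}=i(\hat p_1\pm\hat p_2),\quad p_{3,4}=i(\hat p_3\pm\hat p_4).
\end{equation}

First take $\theta=\mathrm{diag}(1,\dots,1,0,0)$ and $\xi=\mathrm{diag}(0,\dots,0,c',c')$. The covectors $dy^1$, $dy^2$ and $d\tilde y^4$ have one $\fsl(2)$ weight, and $dy^3$ has the opposite weight. The vectors $n_1,n_2$ are non-null and $n_3,n_4$ are null. This is \eqref{II}, with $c$ a fixed nonzero multiple of $c'$.

Next take $\theta=\mu\mathbf 1$ and $\xi=\nu\mathbf 1$, so that $\hat p_i=\mu\,dy^i+\nu\,d\tilde y^i$. Cartan's formula for the quartic invariant \cite{KK} gives
\begin{equation}\label{I4}
I_4\Big(\sum_iz_i\hat p_i\Big)=4(\mu^4+\nu^4)\,z_1z_2z_3z_4+\mu^2\nu^2\Big(2\sum_{i<j}z_i^2z_j^2-\sum_iz_i^4\Big).
\end{equation}
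Here we have fixed the sign of the first term by reversing both $\hat p_4$ and $\hat h_4$ if necessary. Substituting \eqref{dict},
\begin{equation}\label{I4b}
\begin{split}
I_4\Big(\sum_a\zeta_ap_a\Big)={}&-16\mu^2\nu^2\,(\zeta_1^2\zeta_2^2+\zeta_3^2\zeta_4^2)
+4(\mu^2+\nu^2)^2\,(\zeta_1^2\zeta_3^2+\zeta_2^2\zeta_4^2)\\
&-4(\mu^2-\nu^2)^2\,(\zeta_1^2\zeta_4^2+\zeta_2^2\zeta_3^2).
\end{split}
\end{equation}
On the $(\mathbf 2,\mathbf{12})$ the same invariant is the Gram determinant of the two components of the doublet, up to a constant $\kappa\neq0$. Thus
\begin{equation}\label{I4c}
I_4\Big(\sum_a\zeta_ap_a\Big)=\kappa\sum_{a<b}\zeta_a^2\zeta_b^2\,\ell_a\ell_b\,\la s_a,s_b\ra^2 .
\end{equation}
This vanishes in families I and II, and when all $\ell_a=0$. So for $(\mu,\nu)\neq0$ the twist lies in family III, with
\begin{equation}
\kappa\,(m_{12}^2,m_{13}^2,m_{14}^2)=\big(-16\mu^2\nu^2,\ 4(\mu^2+\nu^2)^2,\ -4(\mu^2-\nu^2)^2\big).
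\end{equation}
The right hand side runs over all nonzero triples with zero sum. Multiplying $(\mu,\nu)$ by $i$ reverses all three $m_{1a}$, and reversing two of them has no effect. Every member of family III is therefore obtained.

\subsection{Summary}\label{summary}

\emph{A toroidal $E_{7(7)}$ twist obeys the quadratic constraint and violates the section condition if and only if it is conjugate under $E_7(\C)$ to one of the following.}
\begin{enumerate}
\item[I.] \emph{The $O(6,6)$ twist \eqref{I}, with some $\ell_a\neq0$.}
\item[II.] \emph{The twist \eqref{W8} with $\theta=\mathrm{diag}(1,\dots,1,0,0)$ and $\xi=\mathrm{diag}(0,\dots,0,c,c)$.}
\item[III.] \emph{The twist \eqref{W8} with $\theta=\mu\mathbf 1$, $\xi=\nu\mathbf 1$ and $(\mu,\nu)\neq0$.}
\end{enumerate}
Family I consists of double field theory twists of the kind used in \cite{DFMR}. Family II gives the $SO(6)$ gauging reduced on a circle, with an optional $SL(2)$ twist. Family III gives the $\omega$-deformed $SO(8)$ gaugings.

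A twist for $d\leq6$ is also a twist for $E_{7(7)}\supset E_{d(d)}$, whose gauging is the torus reduction of the original one to four dimensions. So the list also covers the three groups studied in \cite{BMT}. Family III cannot occur there, because $I_4$ vanishes on the $\mathbf{27}$.

\section{Compact extended spaces}

\subsection{Periodicity and monodromy}

If the gauge algebra is semisimple and has a compact Cartan subalgebra, section \ref{real} gives a twist valued in a compact torus. It is then periodic, and defines a global frame on a flat torus. This applies to $SO(6)$, $SO^*(6)$, $SO(8)$, $SO(6,2)$, $SO^*(8)$ and $SO(4,4)$. In particular the $SO(4,4)$ theory, which has a de Sitter vacuum, comes from a compact extended space.

For the remaining signatures some blocks of \eqref{blocks} or \eqref{W8} are boosts. Choose the period of each such coordinate so that the monodromy has trace three. It then preserves a lattice in its block. Tensor products of the block lattices give a lattice $\Gamma_*$ in $\bigoplus_{w\neq0}E_w$ that all the monodromies preserve. Let $\Gamma_0\subset E_0$ be a lattice of periods, and identify
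\begin{equation}
Y\sim W(a)Y+a+b,\qquad a\in\Gamma_0,\quad b\in\Gamma_* .
\end{equation}
The quotient is compact. The frame $Wu$ descends to it, because $W(W(a)Y+a+b)=W(a)W(Y)$.

\subsection{Quantisation of $\omega$}

The lattice of periods of the extended torus should be dual to the U--duality charge lattice \cite{HT}. We therefore fix the torus to be $E/\Gamma$, where $\Gamma$ is the standard lattice preserved by $E_{7(7)}(\mathbb Z)$. Its size and shape enter through the constant $W_0\in G\times\R^+$.

All Cartan subalgebras of $\so(8)$ are conjugate under $SO(8)$. By section \ref{real}, every toroidal twist for the $\omega$-deformed $SO(8)$ gauging is thus $W_0W(W_0^{-1}Y)$, with $W$ given by \eqref{angles}. We will show the following.

\medskip\noindent\emph{There is a choice of $W_0$ for which this twist is single valued on $E/\Gamma$ if and only if $\cos4\omega$ is rational.}

\medskip
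Put $\mu=g\cos\omega$ and $\nu=g\sin\omega$. Suppose first that the twist is single valued. The nonzero weights of the $\mathbf{56}$ have momenta $i(\pm\hat p_j\pm\hat p_k)$, $j\neq k$. So each $\hat p_j$ takes values in $\pi\mathbb Z$ on $W_0^{-1}\Gamma$. The quartic invariant is rational on the dual lattice of $\Gamma$, and $W_0$ only rescales it. By \eqref{I4}, the ratio
\begin{equation}
\frac{I_4(\hat p_1)}{I_4(\hat p_1+\hat p_2+\hat p_3+\hat p_4)}=-\frac{\sin^22\omega}{16}=\frac{\cos4\omega-1}{32}
\end{equation}
is therefore rational.

Conversely, let $\sin^22\omega$ be rational. It suffices to make all the $\hat p_j$ rational by an element of $G\times\R^+$. A further rescaling then makes their values on $\Gamma$ multiples of $2\pi$. If $\sin2\omega\cos2\omega=0$, then $(\mu,\nu)$ is proportional to an integer vector and we are done.

Otherwise use the subgroup $SL(2,\R)\times Spin(6,6)$ of section \ref{ident}, which is defined over $\mathbb Q$. The four real covectors $\hat p_1\pm\hat p_2$ and $\hat p_3\pm\hat p_4$ have the form $s_a\otimes n_a$ with real factors, and they obey \eqref{orthog}. Comparing \eqref{I4b} with \eqref{I4c} shows that the four lines $\R s_a$ are distinct, and that their cross-ratio obeys
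\begin{equation}
\left(\frac{\la s_1,s_2\ra\la s_3,s_4\ra}{\la s_1,s_3\ra\la s_2,s_4\ra}\right)^2=\sin^42\omega .
\end{equation}
The cross-ratio is thus rational, and an element of $SL(2,\R)$ makes all four lines rational. Take the $s_a$ to be rational, absorbing constants into the $n_a$.

The equation $\sum_a\ell_as_a^2=0$ has a one-dimensional solution space, defined over $\mathbb Q$. An overall rescaling therefore makes the $\ell_a$ rational. Let $f_a,f'_a$ be a rational null basis of $\R^{6,6}$ with $(f_a,f'_b)=\delta_{ab}$. The rational vectors $f_a+\frac12\ell_af_a'$, for $a\leq4$, have the same Gram matrix as the $n_a$. By Witt's theorem an element of $O(6,6)$ maps one set to the other. It can be chosen in the identity component, because the orthogonal complement contains both spacelike and timelike vectors. It then lifts to $E_{7(7)}$, which completes the proof.

The allowed angles are dense and include $\omega=\pi/8$. This differs from the extension of $S^7$ in \cite{LSW2}, where quantisation leaves only the undeformed theory.

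\section{Generalisation to $E_{8(8)}$}

In three dimensions $E=\g=\mathbf{248}$. The embedding tensor is a symmetric operator $\Theta$ on $\g$ with no component in the $\mathbf{27000}$ \cite{NS}. A $G$ valued twist whose frame is divergence free has no trombone gauging. Its embedding tensor is again linear in $\Omega$ \cite{GM,IR}, and in our normalisation
\begin{equation}\label{T8}
T(p\otimes h)\,u=(p,u)\,h+(h,u)\,p+\tfrac12\big([p,[h,u]]+[h,[p,u]]\big).
\end{equation}
The twists \eqref{W} are divergence free by \eqref{comm}, and their $\Omega$ is constant as before.

\medskip\noindent\emph{Let $\Theta\in\mathbf 1\oplus\mathbf{3875}$ be invariant under a Cartan subalgebra $\h$ of $\mathfrak e_{8(8)}$, and let $Y_\h$ be the orthogonal projection of $Y$ onto $\h$. Then}
\begin{equation}\label{W248}
W=\exp\big(\tfrac12\,\Theta\,Y_\h\big)
\end{equation}
\emph{is a twist matrix with embedding tensor $\Theta$.}

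\medskip
By invariance, $\Theta$ preserves $\h$ and acts on each root vector $e_\alpha$ by a number $\Theta_\alpha$. Symmetry gives $\Theta_\alpha=\Theta_{-\alpha}$. The $\mathbf{27000}$ contains $e\otimes e$ for every $e$ conjugate to a root vector, so $(e,\Theta e)=0$ for all such $e$. Normalise $(e_\alpha,e_{-\alpha})=1$ and take $e=e_\alpha+\alpha-e_{-\alpha}$. This is nilpotent in the $\fsl(2)$ of $\alpha$, and hence conjugate to $e_\alpha$. We find
\begin{equation}\label{FK}
\Theta_\alpha=\tfrac12\,(\alpha,\Theta\alpha).
\end{equation}

For \eqref{W248} we have $\Omega=\frac12\sum_i\Theta h^i\otimes h_i$, where $h_i$ and $h^i$ are dual bases of $\h$. On $\h$ only the first two terms of \eqref{T8} contribute, and they give $\Theta$. On $e_\alpha$ only the last term contributes, and it gives $\frac12(\alpha,\Theta\alpha)$. By \eqref{FK}, $T(\Omega)=\Theta$.

The result applies whenever the gauge algebra contains a Cartan subalgebra of $\mathfrak e_{8(8)}$. It covers all the real forms of
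\begin{equation}
E_8,\qquad E_7\times A_1,\qquad E_6\times A_2,\qquad D_4\times D_4
\end{equation}
gauged in \cite{NS}, and both $SO(8,\C)$ gaugings of \cite{FNS}. For the $E_{8(8)}$ gauging $\Theta=2g\,\mathbf 1$, and the twist is simply $\exp(gY_\h)$. None of these theories has a twist obeying the section condition, since that requires the singlet and the traces of all powers of $\Theta$ to vanish \cite{IR}.

The remaining semisimple gauging of \cite{NS}, $F_4\times G_2$, has no toroidal twist. To see this, note that the generators $h_i$ would stabilise $\Theta$. They would therefore lie in a six-dimensional Cartan subalgebra $\ft_6$ of $\mathfrak f_4\oplus\g_2$, contained in a Cartan subalgebra $\h$ of $\mathfrak e_8$. By equivariance of $T$, every $\h$-weight of $\Theta$ would be zero or a root. The decomposition $\mathbf{248}=(\mathbf{52},\mathbf 1)\oplus(\mathbf 1,\mathbf{14})\oplus(\mathbf{26},\mathbf 7)$ shows that the centraliser of $\ft_6$ has dimension eight, so no root vanishes on $\ft_6$. Since $\Theta$ is $\ft_6$-invariant, it would be $\h$-invariant. This is impossible, because its stabiliser $\mathfrak f_4\oplus\g_2$ has rank six.

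\section{Conclusions and Discussion}

The freedom to violate the section condition found in \cite{BMT} does produce maximal supergravities with no geometric origin, in five, four and three dimensions. A few commuting duality transformations on a flat extended space are enough. For toroidal twists in $D\geq4$ the closure conditions can be solved completely, and the $\omega$-deformed $SO(8)$ theories appear as one of only three section-violating families.

Several questions remain. We have not shown that every gauging has a twist matrix, and $F_4\times G_2$ is a concrete open case. The classification and the quantisation of $\omega$ concern toroidal twists only. In three dimensions we have matched the embedding tensor, but we have not reduced an action. Finally, these are solutions of the extended geometry, and we do not claim that they are string backgrounds. The dense set of allowed values of $\omega$ gives definite cases in which to test that question.

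\end{document}
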